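\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tw}{\mathrm{tw}}
\newtheorem{fact}{Fact}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{obse}{Observation}
\newtheorem{coro}{Corollary}

\title{Feedback Vertex Sets and Sparse Induced Subgraphs for $P_t$-Free Graphs of Bounded Clique Number in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Feedback Vertex Set (FVS) problem asks for a vertex set of minimum weight whose removal leaves a forest. It is one of many problems that amount to finding a heaviest induced subgraph of bounded treewidth with a property expressible in CMSO$_2$ logic. All these problems are conjectured to be solvable in polynomial time for $P_t$-free graphs. This is known for $t\le 6$, and for $t=7$ when the clique number is bounded. For larger $t$ only quasi-polynomial algorithms were known, even for FVS in bipartite graphs. We prove the conjecture for every $t$ when the clique number is bounded. In particular, FVS can be solved in polynomial time for $P_t$-free bipartite graphs, which answers a question of Chudnovsky, Czy\.zewska, Kluk, Pilipczuk and Rz\k{a}\.zewski. The method also solves Independent FVS in polynomial time for all $P_t$-free graphs, with no assumption on cliques. This completes the complexity classification of that problem for $H$-free graphs, begun by Bonamy, Dabrowski, Feghali, Johnson and Paulusma.
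\end{abstract}

Keywords: Graph algorithms; Feedback Vertex Set; Independent Feedback Vertex Set; $P_t$-free graphs; bounded clique number; containers; anti-neighborhood approach.

\section{Introduction}

A {\em feedback vertex set} of a graph $G$ is a vertex set whose removal leaves a forest. Given vertex weights, the Feedback Vertex Set (FVS) problem asks for such a set of minimum weight. The {\em Independent FVS} problem requires in addition that the set be independent. Graphs that have an independent feedback vertex set are called {\em near-bipartite}.

By complementation, FVS asks for a heaviest induced forest. It is thus a case of the following problem \cite{FTV}, where the integer $d$ and the formula $\psi$ of counting monadic second-order logic (CMSO$_2$) are fixed.

\begin{quote}
{\em $(\tw\le d,\psi)$-MWIS.} Given a graph $G$ with rational vertex weights $w$, find sets $J\subseteq F\subseteq V(G)$ such that $G[F]$ has treewidth at most $d$, $G[F]$ satisfies $\psi(J)$, and $w(J)$ is maximum, or report that no such sets exist.
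\end{quote}

We write $P_t$ for the path on $t$ vertices. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. A {\em linear forest} is a disjoint union of paths. Both FVS and Independent FVS are NP-hard for $H$-free graphs unless $H$ is a linear forest (see \cite{BDFJP}). Every linear forest is an induced subgraph of a path, so the question is what happens for $P_t$-free graphs.

Gartland et al.\ \cite{GLPPR} solved $(\tw\le d,\psi)$-MWIS for $P_t$-free graphs in quasi-polynomial time, and a polynomial algorithm is conjectured for every $t$ (see \cite{CMPPR,CCKPR}). Abrishami et al.\ \cite{ACPRS} gave one for $t=5$, and Chudnovsky et al.\ \cite{CMPPR} for $t=6$. The closest result to ours is that of Chudnovsky, Czy\.zewska, Kluk, Pilipczuk and Rz\k{a}\.zewski \cite{CCKPR}, who treated $P_7$-free graphs of bounded clique number. They proposed FVS for $P_t$-free bipartite graphs as an open problem. For Independent FVS, Bonamy et al.\ \cite{BDFJP} gave a polynomial algorithm for $P_5$-free graphs and left longer paths open.

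Here we show that, for all fixed $t,k,d$ and $\psi$, the $(\tw\le d,\psi)$-MWIS problem can be solved in polynomial time for $P_t$-free graphs of clique number at most $k$. One may further prescribe a family of cliques that $F$ has to meet. This side condition refers to edges outside $G[F]$, so it is not part of the formalism above. It yields a polynomial algorithm for Independent FVS on all $P_t$-free graphs. We do not prove the conjecture for unbounded clique number.

We take the aim of describing each subproblem by few vertices from the {\em anti-neighborhood approach} of Brandst\"adt and Mosca \cite{BM} to independent sets in ($P_7$,triangle)-free graphs. They repeatedly delete the neighborhood of a well-chosen vertex and pass to components. Paths hanging from the deleted neighborhood must touch each other, since otherwise a long induced path appears. A bounded number of chosen vertices then determines each final subproblem, so polynomially many vertex sets cover all solutions.

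Two things differ in our setting. The solution $F$ has edges, so the neighborhood of a solution vertex cannot simply be deleted. We delete common neighborhoods of suitably spread sets instead. Also, the number of deletions is unbounded, so earlier choices have to be forgotten. We define a closure $\cl(Z)$ of a vertex set $Z$, depending on $F$, and prove two statements about it. First, if $Z$ is small, then $\cl(Z)$ lies in a member of an explicit polynomial family that contains few vertices of $F$. Second, one can add a few vertices to $Z$ so that, for each remaining component, a larger number of vertices can be dropped from $Z$ without uncovering its boundary.

Several ingredients come from earlier work. Containers for bags, and the dynamic program over them, are due to Abrishami et al.\ \cite{ACPRS}. Building a tree decomposition by repeatedly splitting a bounded description of the boundary follows Robertson and Seymour \cite{RS} and Adler, Gottlob and Grohe \cite{AGG}. Hitting a constant fraction of short paths by one neighborhood is the idea of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski \cite{PPR}. We combine linear programming duality with VC-dimension as Alon and Kleitman \cite{AK} and Bousquet, Lagoutte and Thomass\'e \cite{BLT} do. Bounded chromatic number and VC-dimension are also used in \cite{CCKPR}.

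\section{Notation and preliminary results}

Throughout, $t\ge3$, $k\ge1$ and $d\ge1$ are fixed, and $G=(V,E)$ is a $P_t$-free graph with $n$ vertices and clique number at most $k$. A quantity is {\em bounded} if it is at most a function of $t,k,d$ and of any parameters named in the statement at hand.

The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. For $C\subseteq V$, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. Two vertices {\em touch} if they are equal or adjacent. Two sets touch if a vertex of one touches a vertex of the other. We identify components with their vertex sets.

A {\em tree decomposition} of $G$ is a tree whose nodes carry vertex sets, called {\em bags}, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. A graph is {\em $d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. Graphs of treewidth at most $d$ are $d$-degenerate.

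All distributions are probability distributions on finite sets, and an {\em atom} is the probability of a single point. We use the following known results.

\begin{theo}[\cite{Gya}]\label{gyarfas}
$G$ has a proper coloring with $\chi:=(t-1)^{k-1}$ colors.
\end{theo}

We fix such a coloring. Two vertices of the same color touch only if they are equal.

\begin{theo}[\cite{VC,Sau}]\label{vc}
Let ${\cal A}$ be a set system of VC-dimension at most $\xi$ on a finite set.
\begin{enumerate}
\item[$(i)$] ${\cal A}$ has at most $(|W|+1)^\xi$ different traces on any set $W$.
\item[$(ii)$] For every $\varepsilon>0$ and every distribution $\nu$ there is a distribution $\nu'$ with $|\nu(A)-\nu'(A)|\le\varepsilon$ for all $A\in{\cal A}$, whose support is contained in that of $\nu$ and has size at most a function of $\xi$ and $\varepsilon$.
\end{enumerate}
\end{theo}

We call $\nu'$ an {\em $\varepsilon$-approximation} of $\nu$. By {\em minimax} we mean von Neumann's theorem in this form: if for every distribution on the rows of a finite real matrix some column has expected entry at least $\eta$, then some distribution on the columns gives expected entry at least $\eta$ in every row.

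\begin{lemm}\label{vcdim}
The system $\{N[v]:v\in V\}$ has VC-dimension at most $\xi:=\chi^2t$.
\end{lemm}

{\bf Proof.} A shattered set with more than $\chi^2t$ vertices contains an independent set $A$ with $|A|>\chi t$. For each pair $\{a,a'\}\subseteq A$ take a vertex $b$ with $N[b]\cap A=\{a,a'\}$; then $b\notin A$. Give the pair the color of $b$. Some color is used on at least $t|A|/2$ pairs. By the Erd\H{o}s--Gallai theorem \cite{EG}, these pairs contain a path on $t$ vertices. Inserting the corresponding vertices $b$ gives an induced path of $G$ on $2t-1$ vertices, a contradiction. \qed

Approximations of distributions on $V$ always refer to this system.

Until the end of Section \ref{sec:tree} we fix a set $F\subseteq V$ such that $G[F]$ is $d$-degenerate. The edges of $G[F]$ can be oriented so that all outdegrees are at most $d$.

\begin{obse}\label{sparse}
\begin{enumerate}
\item[$(i)$] Let $x,y$ be independent random vertices whose distributions have all atoms at most $\alpha$. The probability that $x$ and $y$ lie in $F$ and touch is at most $(2d+1)\alpha$.
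\item[$(ii)$] Let $A\subseteq F$ and $a\ge2(d+1)$. At most $2d|A|/a$ vertices of $F$ touch more than $a$ vertices of $A$.
\end{enumerate}
\end{obse}

{\bf Proof.} If two vertices of $F$ touch, then they are equal or one is an out-neighbor of the other. This gives $(i)$. For the set $H$ of vertices counted in $(ii)$ it gives $a|H|\le(d+1)|H|+d|A|$. \qed

A {\em tie} is a pair of vertices $(q,y)$ such that either $q=y$, or $y\in F$ and $q\in N(y)$. We call $q$ its {\em anchor} and $y$ its {\em root}.

The next lemma resembles the observation in \cite{BM} that two paths attached to a neighborhood must touch. Let $\sigma$ be a distribution on $V$ and let $0<\delta\le1$. A {\em connector} $O$ consists of
\begin{itemize}
\item a set $Y(O)\subseteq V$ with $\sigma(Y(O))\ge\delta$,
\item a tie $(q_y,y)$ for each $y\in Y(O)$, and
\item for all $y,\tilde y\in Y(O)$, a connected set $P(y,\tilde y)$ touching both $q_y$ and $q_{\tilde y}$.
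\end{itemize}
Given a distribution on connectors, draw a connector $O$ and two vertices $y,\tilde y$ from $\sigma$, all independently. Put $q=q_y$ and $P=P(y,\tilde y)$ whenever these are defined. Let $O',y',\tilde y',q',P'$ be an independent copy. An event that mentions an undefined object is considered false. Set
$$\eta(\delta):=\frac{\delta^{t(t+1)}}{21\,t^2}.$$

\begin{lemm}\label{chain}
Suppose that all anchors of all the connectors have the same color, and that the atoms of $\sigma$ are at most $\alpha$, where $(2d+1)\alpha<\eta(\delta)$. Then one of the following events has probability at least $\eta(\delta)$:
\begin{enumerate}
\item[{\rm(E1)}] $P$ touches $P'$;
\item[{\rm(E2)}] $P$ touches $q'$;
\item[{\rm(E3)}] $y'\in F$ and $P$ touches $y'$;
\item[{\rm(E4)}] $y'\in F$ and $q$ touches $y'$.
\end{enumerate}
If the sets $P(y,\tilde y)$ are all single vertices of one color, then {\rm(E1)} can be omitted.
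\end{lemm}

{\bf Proof.} Let $B=\{y,q_y,q_{\tilde y},\tilde y\}\cup P$ if $y,\tilde y\in Y(O)$, and $B=\emptyset$ otherwise. In the first case $B$ is connected. Define $B'$ in the same way from the copy.

Draw $O_1,\ldots,O_t$ and $y_0,\ldots,y_t$ independently, and build $B_i$ from $O_i,y_{i-1},y_i$. By Jensen's inequality, applied twice, the probability that every $y_i$ lies in every $Y(O_j)$ is at least
$$\Big(\sum_{v}\sigma(v)\Pr[v\in Y(O)]^t\Big)^{t+1}\ge\delta^{t(t+1)}.$$
Suppose that this happens and that no $B_i,B_j$ with $|i-j|\ge2$ touch. Take a shortest path from $y_0$ to $y_t$ in $G[B_1\cup\ldots\cup B_t]$. Label each of its vertices by the index of a set $B_i$ containing it, using $1$ for $y_0$ and $t$ for $y_t$. Consecutive labels differ by at most one, so this induced path has at least $t$ vertices, which is impossible. Hence some $B_i,B_j$ with $|i-j|\ge2$ touch. Each such pair is distributed as $(B,B')$. Therefore $B$ touches $B'$ with probability at least $21\eta(\delta)$.

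Every vertex of $B$ lies in $P$, or is one of the two anchors, or is one of the two roots and belongs to $F$. If an anchor of $B$ touches an anchor of $B'$, then the two are equal, so $P$ touches an anchor of $B'$. Thus the event that $B$ touches $B'$ is covered by 21 events: one copy of (E1), four of (E2), four of (E3), eight of (E4), and four events saying that a root of $B$ and a root of $B'$ lie in $F$ and touch. Each of the last four has probability less than $\eta(\delta)$ by Observation \ref{sparse}$(i)$. This proves the first assertion. Under the last hypothesis, (E1) means $P=P'$, which implies (E2). \qed

\section{Sparse induced subgraphs for $P_t$-free graphs of bounded clique number}

For an integer $m$, let ${\cal U}_m$ be the family of all sets
$$W\cup\{v\in V: N[v]\cap Q\in{\cal T}\},\qquad W\subseteq Q\subseteq V,\quad |Q|\le m,\quad {\cal T}\subseteq 2^Q.$$
Apart from $W$, such a set is a Boolean combination of the neighborhoods and anti-neighborhoods of at most $m$ vertices. The family contains $V$, does not depend on $F$, and can be listed in polynomial time for fixed $m$. We will construct a tree decomposition in which every bag lies in a member of ${\cal U}_m$ containing at most $m$ vertices of $F$. The construction is used only in the analysis. The algorithm, given in Section \ref{sec:dp}, needs only ${\cal U}_m$.

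\subsection{Fans and the closure}

Set
$$\gamma:=\frac{\eta(1)}{4(2d+1)},\qquad r:=\Big\lceil\frac{2(d+1)}{\gamma}\Big\rceil,\qquad s:=\chi r.$$
Let $\varphi$ be a distribution on ties. Its anchors and roots are those of the ties in its support. For $x\in V$, let $\varphi[x]$ be the probability that the anchor of a random tie touches $x$. We call $x$ {\em heavy} for $\varphi$ if $\varphi[x]>\gamma$. We call $\varphi$ a {\em fan} if
\begin{enumerate}
\item[(F1)] all its anchors have the same color,
\item[(F2)] none of its roots is heavy, and
\item[(F3)] each of its anchors touches at most $s$ heavy vertices of $F$.
\end{enumerate}
A {\em center} of a fan is a vertex outside $F$ that touches all its anchors. For $Z\subseteq V$ define
$$\cl(Z):=Z\cup\{u: u \mbox{ is a center of a fan whose roots all lie in } Z\}.$$
Define $\cl_0(Z)\subseteq\cl(Z)$ in the same way, but using only fans whose ties have the form $(q,q)$. Both operators are monotone in $Z$.

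\begin{fact}\label{Ffan}
If $u\notin F$ touches at least $s$ vertices of $Z\cap F$, then $u\in\cl_0(Z)$.
\end{fact}

{\bf Proof.} Among these vertices take a set $A$ of $r$ vertices of one color, and let $\varphi$ be uniform on the ties $(q,q)$ with $q\in A$. Then $\varphi[q]=1/r\le\gamma$ for $q\in A$. By Observation \ref{sparse}$(ii)$ with $a=\gamma r$, at most $2d/\gamma\le s$ vertices of $F$ are heavy. So $\varphi$ is a fan with center $u$. \qed

\begin{lemm}\label{container}
For every $c\ge1$ there is a bounded $m$ such that, whenever $|Z|\le c$, some $U\in{\cal U}_m$ satisfies $\cl(Z)\subseteq U$ and $|U\cap F|\le m$.
\end{lemm}

{\bf Proof.} Write $\eta=\eta(1)$ and $h=\lceil s/\gamma\rceil$. If $|F|<h$, take $U=V$. So assume $|F|\ge h$.

For each $u\in\cl(Z)\setminus Z$ fix a fan $\varphi_u$ with center $u$ and roots in $Z$, and let $\rho_u$ be the distribution of its root. Round every value of $\rho_u$ down to a multiple of $1/(2c)$. The rounded vector has total mass at least $1/2$. Partition $\cl(Z)\setminus Z$ according to the color of $u$, the color of the anchors of $\varphi_u$, and the rounded vector. The number of classes is bounded.

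Fix a class $L$, and let $\sigma$ be its rounded vector, normalized to a distribution. Then $\sigma\le2\rho_u$ for all $u\in L$. An anchor touches its root, so (F2) shows that the atoms of $\sigma$ are at most $2\gamma$.

We claim that for every distribution $\mu$ on $L$, and every distribution $\lambda$ on $F$ with atoms at most $1/h$, some $z\in V$ satisfies
\begin{equation}\label{gap}
\mu(N[z])-\lambda(N[z])\ge\eta/2.
\end{equation}
Build a random connector with $\delta=1$ as follows. Draw $u$ from $\mu$. For each $y$ in the support of $\sigma$, draw $q_y$ from $\varphi_u$ conditioned on the root being $y$. Let all the sets $P(y,\tilde y)$ be $\{u\}$. Given $u$, the distribution of the tie $(q,y)$ in Lemma \ref{chain} is pointwise at most $2\varphi_u$. The lemma applies, because $(2d+1)\cdot2\gamma=\eta/2$.

Every vertex in the support of $\sigma$ is a root of every $\varphi_u$ with $u\in L$. So by (F2), the event (E4) has probability at most $2\gamma<\eta$. Hence (E2) or (E3) has probability at least $\eta$.

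Suppose it is (E2). Then $\mu(N[q'])$ has expectation at least $\eta$. For a random anchor $q$ of any fan, $\lambda(N[q])$ has expectation at most $2\gamma$: the non-heavy vertices contribute at most $\gamma$, and by (F3) the heavy ones contribute at most $s/h\le\gamma$. So $\lambda(N[q'])$ has expectation at most $4\gamma\le\eta/2$, and some value $z$ of $q'$ satisfies (\ref{gap}).

Suppose it is (E3). Then $\sum_{y\in F}\sigma(y)\mu(N[y])\ge\eta$. By Observation \ref{sparse}$(i)$, we have $\sum_{y\in F}\sigma(y)\lambda(N[y])\le\eta/2$. So some $z\in F$ satisfies (\ref{gap}), and the claim is proved.

Now apply minimax. The rows are the pairs $(u,A)$ with $u\in L$, $A\subseteq F$ and $|A|=h$. The columns are the vertices $z$, and the entry is $|N[z]\cap\{u\}|-|N[z]\cap A|/h$. We obtain a distribution $\nu$ on $V$ such that
$$\nu(N[u])-\frac1h\sum_{x\in A}\nu(N[x])\ge\eta/2\qquad\mbox{for all rows }(u,A).$$
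Let $\theta=\min_{u\in L}\nu(N[u])$. Then fewer than $h$ vertices $x\in F$ have $\nu(N[x])>\theta-\eta/2$. Let $\nu'$ be an $(\eta/5)$-approximation of $\nu$, and put
$$U_L=\{v:\nu'(N[v])\ge\theta-\eta/5\}.$$
Then $L\subseteq U_L$ and $|U_L\cap F|<h$. Whether $v\in U_L$ depends only on the trace of $N[v]$ on the bounded support of $\nu'$. The union of $Z$ and all the sets $U_L$ is the required $U$. \qed

\subsection{Hitting sets that touch each other}

\begin{fact}\label{dense}
For every $\eta>0$ there are $\eta'>0$ and $c_0$, depending only on $\eta,t,k,d$, with the following property. If two independent samples of a distribution $\mu$ on $V$ touch with probability at least $\eta$, then $\mu(\cl_0(X))\ge\eta'$ for some $X$ with $|X|\le c_0$.
\end{fact}

{\bf Proof.} Put
$$p=\frac{\eta}{2\chi},\qquad \beta=\frac{\gamma p^2}{8},\qquad h=\Big\lceil\frac{2s}{\beta}\Big\rceil,\qquad \tau=\frac{\beta}{2\binom hs}.$$
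If $\mu(v)\ge\beta$ for some vertex $v$, take $X=\{v\}$. So assume that all atoms are less than $\beta$.

{\bf Case 1}: for some $A\subseteq F$ with $|A|=s$, the set $K=\bigcap_{x\in A}N[x]$ has $\mu(K)\ge\tau$.

Observation \ref{sparse}$(ii)$ with $a=s-1$ gives $|K\cap F|\le4d$. By Fact \ref{Ffan}, we have $K\subseteq\cl_0(X)$ for $X=A\cup(K\cap F)$.

{\bf Case 2}: there is no such $A$.

Then, for any set of at most $h$ vertices of $F$, a sample of $\mu$ touches at least $s$ of them with probability less than $\beta/2$. Let $H=\{x\in F:\mu(N[x])\ge\beta\}$. If $H$ contained $h$ vertices, the expected number of them touched by a sample would be at least $\beta h$, and also less than $s+\beta h/2\le\beta h$. Hence $|H|<h$.

Let $v,v'$ be independent samples. For some color $b$, with probability at least $2p$ they touch and $v'$ has color $b$. Let $R$ be the set of vertices of color $b$ that touch fewer than $s$ vertices of $H$. Since $\beta/2\le p$, with probability at least $p$ the samples touch and $v'\in R$. Consequently $\mu(R)\ge p$, and the set
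$$L=\{u:\mu(N[u]\cap R)\ge p/2\}$$
has $\mu(L)\ge p/2$. Let $\nu'$ be a $\beta$-approximation of $\mu$ conditioned on $R$, let $Q\subseteq R$ be its support, and put $X=Q\cup H$. It remains to show that $L\subseteq\cl_0(X)$.

We have $L\cap F\subseteq H$, so let $u\in L\setminus F$. Then $\nu'(N[u])\ge p/2-\beta\ge p/4$. Let $\varphi$ be the distribution of $(q,q)$, where $q$ is drawn from $\nu'$ conditioned on $N[u]$. If $x\in F\setminus H$, then $\mu(N[x]\cap R)<\beta$. The same holds if $x\in Q$, since then $N[x]\cap R=\{x\}$. In both cases $\nu'(N[x])\le\beta/p+\beta\le2\beta/p$, and so $\varphi[x]\le8\beta/p^2=\gamma$. Thus no root is heavy, and all heavy vertices of $F$ lie in $H$. By the definition of $R$, $\varphi$ is a fan, and $u$ is a center of it. \qed

\begin{lemm}\label{hit}
Let $\eta>0$, and let ${\cal S}$ be a family of vertex sets, each $S\in{\cal S}$ carrying a distribution $\pi_S$ on $S$. Suppose that, for every convex combination $\mu$ of the $\pi_S$, two independent samples of $\mu$ touch with probability at least $\eta$. Then there is a set $X$ of bounded size such that $\cl(X)$ meets every member of ${\cal S}$.
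\end{lemm}

{\bf Proof.} Let $\eta',c_0$ be as in Fact \ref{dense}, and let ${\cal X}$ be the family of vertex sets of size at most $c_0$. Apply minimax to the matrix with entries $\pi_S(\cl_0(X))$. This gives a distribution $\kappa$ on ${\cal X}$ under which $\pi_S(\cl_0(X))$ has expectation at least $\eta'$ for every $S$. Put ${\cal A}_v=\{X\in{\cal X}:v\in\cl_0(X)\}$. Then every $S\in{\cal S}$ contains a vertex $v_S$ with $\kappa({\cal A}_{v_S})\ge\eta'$.

For $v\notin X$, whether $v\in\cl_0(X)$ depends only on $N[v]\cap X$ and on whether $v\in F$. By Lemma \ref{vcdim} and Theorem \ref{vc}$(i)$, the system $\{{\cal A}_v:v\in V\}$ has at most $jc_0+2(jc_0+1)^\xi$ traces on any $j$ members of ${\cal X}$. So its VC-dimension is bounded. Take an $(\eta'/2)$-approximation of $\kappa$ for this system. Its support meets every ${\cal A}_{v_S}$. The union $X$ of the sets in this support therefore has $v_S\in\cl(X)$ for all $S$. \qed

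\subsection{Forgetting roots}

\begin{lemm}\label{forget}
There is a bounded $M$ with the following property. For every $Z\subseteq V$ with $|Z|=M$ there is a set $X$ with $|X|\le M$ such that, for each component $C$ of $G-\cl(Z\cup X)$, some set $W$ with $|W|<M$ satisfies $N(C)\subseteq\cl(W)$.
\end{lemm}

The proof occupies this subsection. We construct $X=X_1\cup X_2$ with $|X|\le c$, where the bounded number $c$ {\em does not depend on $M$}. We then drop $c+1$ vertices of $Z$. The integer $M$ is chosen last, large enough for the finitely many inequalities below that require it.

Let $\sigma$ be uniform on $Z$, and put
$$\delta_2=\frac1{2\chi},\qquad \varepsilon=\frac{\eta(\delta_2)}{2t},\qquad \varepsilon_0=\frac{\gamma\varepsilon}{2\chi}.$$
A vertex is {\em light} if it touches at most $\sqrt M$ vertices of $Z\cap F$. Given $X_1\subseteq F$, a tie $(q,y)$ with $y\in Z$ is {\em loose} if
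\begin{itemize}
\item $q=y\in F$, or
\item $q$ is light and touches at most $s$ vertices of $X_1$.
\end{itemize}
For a vertex $v$, let $Y(v)$ be the set of roots of loose ties whose anchor touches $v$. For a set $S$, let $Y(S)=\bigcup_{v\in S}Y(v)$. Note that $N[v]\cap Z\cap F\subseteq Y(v)$.

\begin{fact}\label{X1}
There is a set $X_1\subseteq F$, of size bounded independently of $M$, such that $|Y(x)|\le\varepsilon_0M$ for all $x\in F\setminus X_1$.
\end{fact}

{\bf Proof.} Put
$$\varepsilon'=\frac{\varepsilon_0}{2(s+1)},\qquad \delta_1=\frac{\varepsilon'}{\chi},\qquad \zeta=\frac12\min\{\varepsilon_0,\eta(\delta_1)\}.$$
Let $X^0$ be the set of vertices of $F$ that touch more than $\zeta M$ vertices of $Z\cap F$. For large $M$, Observation \ref{sparse}$(ii)$ gives $|X^0|\le2d/\zeta$. For $j=1,\ldots,s+1$ in turn, let $F_j=F\setminus(X^0\cup\ldots\cup X^{j-1})$. We find a bounded set $X^j\subseteq F_j$ with this property:
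\begin{quote}
$(*)$ For every $x\in F_j$, at most $\varepsilon'M$ vertices of $Z$ are roots of ties whose anchor is light, touches $x$, and does not touch $X^j$.
\end{quote}

Fix two colors $a,b$. Consider all connectors $O$ with $Y(O)\subseteq Z$ and $|Y(O)|\ge\delta_1M$, whose anchors are light and have color $b$, and whose sets $P(y,\tilde y)$ all equal $\{x\}$ for one vertex $x\in F_j$ of color $a$. Apply Lemma \ref{chain} to any distribution on these connectors. The event (E3) has probability at most $\zeta$, since $x\notin X^0$. The event (E4) has probability at most $1/\sqrt M$. So (E2) has probability at least $\eta(\delta_1)$. Hence there is a fixed $x\in F_j$ for which
$$\frac1M\,\big|\{y\in Y(O):q_y\in N[x]\}\big|$$
has expectation at least $\eta(\delta_1)$ over the random connector $O$.

By minimax there is a distribution $\lambda$ on $F_j$ such that each of these connectors has an anchor $q$ with $\lambda(N[q])\ge\eta(\delta_1)$. The support of an $(\eta(\delta_1)/2)$-approximation of $\lambda$ thus touches an anchor of each of them. Let $X^j$ be the union of these supports over all pairs $a,b$ for which such connectors exist. If $(*)$ failed for some $x$, then at least $\delta_1M$ of the roots in question would have anchors of one color. They would form a connector with no anchor touching $X^j$, a contradiction.

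Let $X_1=X^0\cup\ldots\cup X^{s+1}$, and let $x\in F\setminus X_1$. The loose ties with $q=y\in F$ contribute at most $\zeta M$ roots to $Y(x)$. The anchor of any other loose tie is light and touches at most $s$ vertices of $X_1$. So it fails to touch one of the disjoint sets $X^1,\ldots,X^{s+1}$. By $(*)$, we get $|Y(x)|\le\zeta M+(s+1)\varepsilon'M\le\varepsilon_0M$. \qed

Fix this $X_1$. A vertex $v$ is {\em narrow} if $|Y(v)|\le\varepsilon M$.

\begin{fact}\label{X2}
There is a set $X_2$, of size bounded independently of $M$, such that $\cl(X_2)$ meets every connected set $S$ of narrow vertices with $|Y(S)|>M/2$.
\end{fact}

{\bf Proof.} For a color $b$, let $Y_b(S)$ be the set of roots of loose ties whose anchor has color $b$ and touches $S$. Let ${\cal S}_b$ be the family of connected sets $S$ of narrow vertices with $|Y_b(S)|\ge\delta_2M$. Every set in the statement belongs to some ${\cal S}_b$, so it suffices to treat one color $b$.

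Turn each $S\in{\cal S}_b$ into a connector with root set $Y_b(S)$. For $y\in Y_b(S)$, fix a loose tie $(q_y,y)$ with $q_y$ of color $b$, and a vertex $v_y\in S$ touching $q_y$. Let $P(y,\tilde y)$ be a shortest path from $v_y$ to $v_{\tilde y}$ in $G[S]$. It has fewer than $t$ vertices. Define $\pi_S$ by choosing $y,\tilde y\in Y_b(S)$ uniformly and independently, and then a uniform vertex of $P(y,\tilde y)$.

Apply Lemma \ref{chain} to any distribution on ${\cal S}_b$. Each of (E2) and (E3) implies $y'\in Y(P)$. Since $y'$ is independent of $P$ and the vertices of $P$ are narrow, each has probability at most $t\varepsilon<\eta(\delta_2)$. In (E4), either $q$ is light or $q=y\in F$. So (E4) has probability at most $1/\sqrt M+(2d+1)/M<\eta(\delta_2)$. Hence (E1) has probability at least $\eta(\delta_2)$.

It follows that two independent samples from the corresponding convex combination of the $\pi_S$ touch with probability at least $\eta(\delta_2)/t^2$. Lemma \ref{hit} now gives the required set. \qed

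Let $X=X_1\cup X_2$, and let $c$ be the bound on $|X|$ given by Facts \ref{X1} and \ref{X2}.

\begin{fact}\label{robust}
Let $D\subseteq Z$ with $|D|\le c+1$, and let $W=(Z\setminus D)\cup X$.
\begin{enumerate}
\item[$(i)$] If a tie $(q,y)$ with $y\in Z$ is not loose, then $q$ touches more than $s$ vertices of $W\cap F$.
\item[$(ii)$] Every vertex that is not narrow lies in $\cl(W)$.
\end{enumerate}
\end{fact}

{\bf Proof.} $(i)$: The anchor $q$ touches more than $s$ vertices of $X_1$, or more than $\sqrt M\ge s+c+1$ vertices of $Z\cap F$.

$(ii)$: Suppose $v$ is not narrow. If $v\in F$, then $v\in X_1$ by Fact \ref{X1}. So let $v\notin F$. By Fact \ref{Ffan} we may assume that $v$ touches fewer than $s$ vertices of $(Z\setminus D)\cap F$. Remove from $Y(v)$ these vertices and those of $D\cup X_1$. For large $M$, at least $\varepsilon M/2$ roots $y$ remain. For each of them fix a loose tie $(q_y,y)$ with $q_y$ touching $v$. We cannot have $q_y=y\in F$, since such roots were removed. So $q_y$ is light and touches at most $s$ vertices of $X_1$. Keep $\ell\ge\varepsilon M/(2\chi)$ of these ties whose anchors have one color, and let $\varphi$ be uniform on them.

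For $x\in F\setminus X_1$ we have $\varphi[x]\le|Y(x)|/\ell\le\gamma$. Thus all heavy vertices of $F$ lie in $X_1$. This gives (F3), and it gives (F2) for the roots in $F$. A root $y\notin F$ equals its anchor, so it is light, and the only anchor touching it is $y$ itself. At most $\sqrt M+1$ ties with root in $Z$ have anchor $y$. Hence $\varphi[y]\le(\sqrt M+1)/\ell\le\gamma$ for large $M$. So $\varphi$ is a fan with center $v$ and roots in $W$. \qed

{\bf Proof of Lemma \ref{forget}.} Let $C$ be a component of $G-\cl(Z\cup X)$. By Fact \ref{robust}$(ii)$ with $D=\emptyset$, all vertices of $C$ are narrow. Let $S$ consist of $C$ and all narrow vertices of $N(C)\setminus\cl(X_2)$. This set is connected and avoids $\cl(X_2)$, so $|Y(S)|\le M/2$ by Fact \ref{X2}. As $M\ge2(c+1)$, we can choose $D\subseteq Z\setminus Y(S)$ with $|D|=c+1$. Put $W=(Z\setminus D)\cup X$. Then $|W|<M$.

Let $u\in N(C)$. We show that $u\in\cl(W)$. If $u\notin S$, then $u$ is not narrow or lies in $\cl(X_2)$, and in both cases we are done. So let $u\in S$, and assume $u\notin W$. No tie with root in $D$ and anchor touching $u$ is loose, because $D\cap Y(S)=\emptyset$. Since $u\in\cl(Z\cup X)$, two cases remain.

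{\bf Case 1}: $u\in D$.

The tie $(u,u)$ is not loose. So $u\notin F$, and by Fact \ref{robust}$(i)$, $u$ touches more than $s$ vertices of $W\cap F$. Fact \ref{Ffan} gives $u\in\cl(W)$.

{\bf Case 2}: $u$ is a center of a fan $\varphi$ with roots in $Z\cup X$.

Let $(q,y)$ be a tie of $\varphi$ with $y\in D$. It is not loose, so $q$ touches more than $s$ vertices of $W\cap F$. By (F3), one of them, say $y^*$, is not heavy for $\varphi$. Move the probability of $(q,y)$ to the tie $(q,y^*)$, and do this for all such ties. The distribution of the anchor does not change, so the heavy vertices do not change either. The result is a fan with center $u$ and roots in $W$. Hence $u\in\cl(W)$. \qed

\subsection{The tree decomposition}\label{sec:tree}

\begin{theo}\label{structure}
For all $t,k,d$ there is an integer $m$ with the following property. Let $G$ be a $P_t$-free graph of clique number at most $k$, and let $G[F]$ be $d$-degenerate. Then $G$ has a tree decomposition each of whose bags is contained in a set $U\in{\cal U}_m$ with $|U\cap F|\le m$.
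\end{theo}

{\bf Proof.} Let $M$ be as in Lemma \ref{forget}. By Lemma \ref{container}, it suffices to find a tree decomposition in which every bag is contained in the closure of a set of at most $2M$ vertices. If $n<M$, one bag suffices, so assume $n\ge M$.

We prove the following by induction on $|C|$. If $C$ is nonempty and connected, and $N(C)\subseteq\cl(W)$ with $|W|<M$, then $G[C\cup N(C)]$ has such a tree decomposition with $N(C)$ contained in one bag.

Extend $W$ to a set $Z$ of size $M$ that contains a vertex of $C$. Take $X$ from Lemma \ref{forget}, and put $K=\cl(Z\cup X)$. The set $B=N(C)\cup(C\cap K)$ is contained in $K$. Since $N(C)\subseteq K$, each component $C'$ of $G[C\setminus K]$ is a component of $G-K$. It is smaller than $C$ and satisfies $N(C')\subseteq B$. By Lemma \ref{forget}, the induction hypothesis applies to $C'$. Join a new node with bag $B$ to a node whose bag contains $N(C')$, in the decomposition obtained for each $C'$. This completes the induction.

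Finally, apply the statement to every component of $G$ with $W=\emptyset$, and join the resulting trees. \qed

\subsection{The algorithm}\label{sec:dp}

We adapt the container method of \cite{ACPRS}. The input consists of $G$, the weights $w$, and a family ${\cal K}$ of nonempty cliques of $G$. A {\em solution} is a pair $(F,J)$ that is feasible for $(\tw\le d,\psi)$-MWIS and in which $F$ meets every member of ${\cal K}$.

Treewidth at most $d$ is expressible in CMSO$_2$ (see \cite{CMPPR}). So we may assume that $\psi$ implies this bound, and for the same reason our assumption $d\ge1$ loses nothing.

Let $V=\{v_1,\ldots,v_n\}$. The {\em value} of a pair $(F',J')$ with $J'\subseteq F'$ is
$$\Big(w(J'),\ \sum_{v_i\in F'}3^i+\sum_{v_i\in J'}3^i\Big),$$
and values are compared lexicographically. Values add over disjoint vertex sets, and different pairs have different values. If a solution exists, let $(F,J)$ be the one of largest value.

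Let $m$ be as in Theorem \ref{structure}. A {\em basic region} is $V$ or a component of $G-U$ for some $U\in{\cal U}_m$. For a basic region $R$ and a set $U\in{\cal U}_m$, list the components $E_1,\ldots,E_p$ of $G[R\setminus U]$ in order of their first vertices. Let ${\cal R}$ consist of all basic regions and all the unions $E_1\cup\ldots\cup E_j$, $0\le j\le p$, obtained in this way. This family can be listed in polynomial time.

The {\em buildable} sets form the smallest subfamily of ${\cal R}$ that contains $\emptyset$ and is closed under the following rule. A set $R\in{\cal R}$ is buildable if $|N(R)\cap F|\le2m$ and there are buildable sets $R_1,R_2$ with $|(R\cap F)\setminus(R_1\cup R_2)|\le m$.

\begin{fact}\label{build}
$V$ is buildable.
\end{fact}

{\bf Proof.} Take the decomposition of Theorem \ref{structure} for $F$ and orient its tree away from some top node. For a node $\tau$, let $U_\tau$ be the member of ${\cal U}_m$ provided for its bag, and let $V_\tau$ be the union of the bags at $\tau$ and its descendants. We show by induction, from the leaves up, that every basic region $R\subseteq V_\tau$ with $|N(R)\cap F|\le m$ is buildable. The top node then gives the assertion.

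Let $E_1,\ldots,E_p$ be the components of $G[R\setminus U_\tau]$, and let $R_j$ be the component of $G-U_\tau$ containing $E_j$. The set $R_j$ is connected, meets $V_\tau$, and avoids the bag of $\tau$. So $R_j\subseteq V_{\tau'}$ for a child $\tau'$ of $\tau$. (In particular, $p=0$ at a leaf.) Also $N(R_j)\subseteq U_\tau$, so $R_j$ is buildable by induction.

Put $A_j=E_1\cup\ldots\cup E_j$. Then $N(A_j)\subseteq N(R)\cup U_\tau$ and $A_j\subseteq A_{j-1}\cup R_j$. Hence $A_1,\ldots,A_p$ are buildable in turn. Since $R\setminus A_p\subseteq U_\tau$, so is $R$. \qed

We use Courcelle's theorem \cite{Cou} in the following standard form (see also \cite{FTV,ACPRS}). Consider graphs with a marked vertex set and an ordered boundary of at most $2m$ vertices. They can be divided into finitely many {\em types} so that, when two of them are glued along their boundaries, the truth of $\psi$ for the union of the marked sets depends only on the two types. The type of a graph of bounded treewidth can be computed in linear time.

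Let $R\in{\cal R}$ and $S\subseteq V\setminus R$ with $|S|\le2m$. A pair $(F',J')$ is {\em admissible} for $(R,S)$ if
\begin{itemize}
\item $J'\subseteq F'\subseteq R$ and $G[F']$ has treewidth at most $d$, and
\item every clique of ${\cal K}$ that meets $R$ also meets $F'\cup S$.
\end{itemize}
Its {\em type} is that of $G[F'\cup S]$ without the edges inside $S$, with marked set $J'$ and boundary $S$, ordered as in $V$.

\begin{fact}\label{exchange}
Let $R\in{\cal R}$ and $S=N(R)\cap F$, and suppose $|S|\le2m$. Then $(F\cap R,J\cap R)$ is admissible for $(R,S)$, and it has the largest value among the admissible pairs of its type.
\end{fact}

{\bf Proof.} A clique meeting $R$ lies in $R\cup N(R)$, and this gives admissibility. Let $(F',J')$ be admissible and of the same type. All edges between $F'$ and $F\setminus R$ end in $S$. So the pair $(F'\cup(F\setminus R),\,J'\cup(J\setminus R))$ satisfies $\psi$. Its first set meets the cliques of ${\cal K}$ that meet $R$ by admissibility, and the others because $F\setminus R$ does. It is therefore a solution, and its value is at most that of $(F,J)$. The assertion follows by additivity. \qed

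The algorithm keeps a table with one cell for each $R\in{\cal R}$, each $S\subseteq V\setminus R$ with $|S|\le2m$, and each type. Each cell stores the admissible pair of that type with the largest value offered to it so far. The table is initially empty, and $|{\cal R}|$ rounds are performed. In a round, we run through
\begin{enumerate}
\item[$(i)$] all pairs $(F_1,J_1)$ and $(F_2,J_2)$ that are stored at the start of the round or equal $(\emptyset,\emptyset)$,
\item[$(ii)$] all pairs $(F_3,J_3)$ with $J_3\subseteq F_3\subseteq V$ and $|F_3|\le m$, and
\item[$(iii)$] all $R\in{\cal R}$,
\end{enumerate}
and offer
$$\big((F_1\cup F_2\cup F_3)\cap R,\ (J_1\cup J_2\cup J_3)\cap R\big)$$
to all cells of $R$. At the end we return the best pair that is stored in a cell with $R=V$ and satisfies $\psi$. If there is none, we report that no solution exists.

This takes polynomial time, and any returned pair is a solution. Suppose a solution exists. Let $R$ be obtained from $R_1,R_2$ by the rule for buildable sets, and suppose that the restrictions of $(F,J)$ to $R_1$ and $R_2$ are stored or empty. Take $F_3=(R\cap F)\setminus(R_1\cup R_2)$ and $J_3=J\cap F_3$. Then the restriction of $(F,J)$ to $R$ is offered in the next round. By Fact \ref{exchange}, it is stored in its cell with $S=N(R)\cap F$ and is never replaced. Every buildable set is obtained by at most $|{\cal R}|$ applications of the rule. So by Fact \ref{build}, the algorithm returns $(F,J)$.

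This proves our main result.

\begin{theo}\label{main}
For all fixed $t,k,d$ and $\psi$, the $(\tw\le d,\psi)$-MWIS problem can be solved in polynomial time for $P_t$-free graphs of clique number at most $k$. The same holds if $F$ is required to meet every member of a given family of cliques.
\end{theo}

\section{Concluding remarks}

Theorem \ref{main} extends the result of \cite{CCKPR} from $t=7$ to every $t$. Taking $d=1$, and letting $\psi$ say that $J=F$, answers the question posed there.

\begin{coro}
For all fixed $t$ and $k$, weighted FVS can be solved in polynomial time for $P_t$-free graphs of clique number at most $k$, and in particular for $P_t$-free bipartite graphs.
\end{coro}

For Independent FVS no assumption on cliques is needed, and we obtain a full classification.

\begin{theo}
Let $H$ be a graph. If $H$ is a linear forest, then weighted Independent FVS, and hence the recognition of near-bipartite graphs, can be solved in polynomial time for $H$-free graphs. Otherwise Independent FVS is NP-hard for $H$-free graphs, even with unit weights.
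\end{theo}

{\bf Proof.} The second statement is due to Bonamy et al.\ \cite{BDFJP}. If $H$ is a linear forest, then every $H$-free graph $G$ is $P_t$-free for $t=2|V(H)|+1$. If $G$ contains a $K_4$, then it has no independent feedback vertex set. Otherwise apply Theorem \ref{main} with $k=3$, $d=1$, the formula $J=F$, and the family of all edges as the cliques to be met. The feasible sets $F$ are exactly the complements of the independent feedback vertex sets. \qed

{\em Remark $1$}. The same argument applies whenever $G-F$ is required to have no $K_\ell$ for a fixed $\ell$, since a feasible instance then has clique number at most $d+\ell$. So, for all $P_t$-free graphs, one can find in polynomial time a heaviest set $F$ such that $G[F]$ has treewidth at most $d$ and satisfies a fixed CMSO$_2$ sentence, and $G-F$ has no $K_\ell$.

{\em Remark $2$}. The degree of the polynomial is a very large function of $t,k,d$, and we have not tried to reduce it. The clique bound is used through the coloring of Theorem \ref{gyarfas}, which provides anchors that are pairwise nonadjacent and gives the VC-dimension bound of Lemma \ref{vcdim}. Split graphs are $P_5$-free and have unbounded VC-dimension, so our proof does not extend directly to the full conjecture.

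\end{document}
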